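# Finite-dimensional strict integration of Lie n-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Zhu integrated the semidirect product of a Lie algebra with a 2-term representation up to homotopy to a finite-dimensional strict Lie 2-group. We determine, for every $n\le\infty$, which Lie $n$-algebras integrate to finite-dimensional strict Lie $n$-groups. They are exactly those that have a Levi decomposition. In particular, every Lie $n$-algebra with solvable $H_0$ integrates in this way. For finite $n$ we construct a complete sequence of obstructions, with no indeterminacy. It shows that the Sheng–Zhu theorem fails for 3-term representations, and identifies exactly when.

## 1. Introduction

Let $k$ be a field of characteristic zero. A *Lie $\infty$-algebra* is an $L_\infty$-algebra $L=\bigoplus_{j\ge0}L_j$ with every $L_j$ finite-dimensional. It is a *Lie $n$-algebra* if $L_j=0$ for $j\ge n$. It is *strict* if it is a dg Lie algebra (dgla), and *minimal* if $l_1=0$. Two $L_\infty$-algebras are *equivalent* if they are connected by $L_\infty$-quasi-isomorphisms.

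The normalized chain complex $N\mathfrak h$ of a simplicial Lie algebra $\mathfrak h$ is a dgla under the shuffle bracket [Q]. A simplicial Lie group $G_\bullet$ *integrates* $L$ if $N\operatorname{Lie}(G_\bullet)$ is equivalent to $L$. This dgla is the derivative of the Lie $\infty$-group $\overline WG$; see [R]. We call $G_\bullet$ a *strict Lie $n$-group* if its Moore complex is trivial in degrees $\ge n$. For $n=2$ these are crossed modules of Lie groups, and our notion of integration is that of [SZ].

### Previous results

- Sheng and Zhu [SZ] proved that $\mathfrak a\ltimes V$ integrates to a finite-dimensional strict Lie 2-group when $V$ is a 2-term representation up to homotopy of a Lie algebra $\mathfrak a$.
- For $n=2$, more follows from work of Hochschild [H1, H2]. A Lie 2-algebra is classified by a class in $H^3(H_0L;H_1L)$ [BC]. In this language, Hochschild's results on finite-dimensional kernels say that a finite-dimensional strict model exists if and only if the class vanishes on a Levi subalgebra. The string Lie 2-algebra fails this test, and its strict model in [BCSS] is infinite-dimensional.
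- Quillen's cobar–bar construction [Q] strictifies every $L$. It is degreewise finite-dimensional when $L_0=0$, but not in general.
- Getzler [G] integrated nilpotent $L_\infty$-algebras, and Henriques [He] integrated all Lie $\infty$-algebras to simplicial Banach manifolds. The strongest general finite-dimensional result is due to Rogers and Wolfson [RW]: every real Lie $\infty$-algebra integrates to a finite-dimensional Kan simplicial manifold. The group law so obtained is weak.

To my knowledge, no criterion for finite-dimensional *strict* integrability was known for $n\ge3$.

### New results

**Definition.** A *Levi decomposition* of $L$ is an equivalence $L\simeq\mathfrak s\ltimes R$, where:

- $\mathfrak s$ is a finite-dimensional semisimple Lie algebra, possibly zero;
- $R$ is a Lie $\infty$-algebra with $H_0R$ solvable;
- $\mathfrak s$ acts linearly on each $R_j$, by derivations of all the brackets of $R$.

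Thus elements of $\mathfrak s$ enter only the binary bracket of $\mathfrak s\ltimes R$. The higher brackets of $R$ need only be $\mathfrak s$-equivariant.

**Theorem A.** *For a Lie $\infty$-algebra $L$, the following are equivalent.*

1. *$L$ has a Levi decomposition.*
2. *$L$ is equivalent to a non-negatively graded dgla that is finite-dimensional in each degree.*
3. *$L\simeq N\mathfrak h$ for a simplicial Lie algebra $\mathfrak h$ with every $\mathfrak h_p$ finite-dimensional.*
4. *(For $k=\mathbb R$.) $L$ is integrated by a simplicial Lie group with every $G_p$ finite-dimensional.*

*If $L$ is a Lie $n$-algebra satisfying these conditions, the dgla in (2) can be taken in degrees $<n$, and the group in (4) can be taken to be a strict Lie $n$-group. The conditions always hold when $H_0L$ is solvable.*

The second theorem decides condition (1). Let $L$ be a minimal Lie $n$-algebra, let $\mathfrak r$ be the radical of $L_0$, and put $\mathfrak s=L_0/\mathfrak r$. Let $\mathcal H^*$ be the cohomology of the dgla of derivations of the Chevalley–Eilenberg algebra of $\mathfrak r\oplus L_{\ge1}$. Each $\mathcal H^j$ is naturally a finite-dimensional $\mathfrak s$-module (§6).

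**Theorem B.** *There are classes*
$$o_p(L)\in H^p(\mathfrak s)\otimes(\mathcal H^{1-p})^{\mathfrak s},\qquad 3\le p\le n+1,$$
*each defined when the previous ones vanish, and independent of all choices. The conditions of Theorem A hold if and only if all these classes vanish.*

For non-minimal $L$ we use its minimal model. For semidirect products we obtain the following.

**Corollary C.** *Let $\mathfrak a$ be a finite-dimensional Lie algebra with radical $\mathfrak q$, and put $\mathfrak s=\mathfrak a/\mathfrak q$. Let $V$ be a finite-dimensional representation up to homotopy in degrees $0,\dots,n-1$. Then*
$$o_p(\mathfrak a\ltimes V)\in H^p(\mathfrak s)\otimes H^{1-p}(\mathfrak q;\operatorname{End}V)^{\mathfrak s},$$
*and this space is zero for $p>n$. For $n=3$ there is a single obstruction. It lies in $H^3(\mathfrak s)\otimes\operatorname{Hom}_{\mathfrak a}(H_0V,H_2V)$, and every element of this space occurs.*

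For $n=2$ there is no obstruction, which is the theorem of [SZ].

The main work is the implication (1)⇒(3). We absorb the higher brackets involving the radical into an acyclic algebra of differential forms on its formal group (§§3–4). The resulting strict model is infinite-dimensional, but sufficiently locally finite that a finite-dimensional model can be extracted (§5). The construction is modelled on the Kaloujnine–Krasner embedding of an extension in a wreath product. It also uses the description of fibrations by derivations and curvature terms, as in [SS].

## 2. Standard facts

Gradings are homological in §§2–5, so a $p$-form has degree $-p$. The Koszul sign rule is in force. A module is *locally finite* if it is a union of finite-dimensional submodules.

Locally finite modules over a semisimple Lie algebra $\mathfrak s$ are completely reducible. Hence taking invariants is exact on them, and a complex of such modules contracts equivariantly onto its homology.

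Let $\mathfrak g$ be a finite-dimensional Lie algebra with radical $\mathfrak r$. We use the theorems of Levi and Ado, and the following facts [Bo, §§5–7].

- The ideal $[\mathfrak g,\mathfrak r]$ acts nilpotently on every finite-dimensional $\mathfrak g$-module.
- (Malcev) Any two Levi subalgebras are conjugate under $e^{\operatorname{ad}z}$ for some $z\in[\mathfrak g,\mathfrak r]$.

For a finite-dimensional $\mathfrak s$-module $W$, we have $H^p(\mathfrak s;W)=H^p(\mathfrak s)\otimes W^{\mathfrak s}$. This vanishes for $p=1,2$.

We also use two facts about $L_\infty$-algebras [LV, §§10.3, 10.4, 11.4].

**(F1)** Homotopy transfer gives a minimal model on the homology. Equivalent minimal algebras are $L_\infty$-isomorphic.

**(F2)** The cobar–bar construction gives a dgla $E$ and an $L_\infty$-quasi-isomorphism $R\to E$. If $R$ is non-negatively graded, so is $E$.

Both constructions are given by natural tensor formulas. They are therefore equivariant for a locally finite action of $\mathfrak s$ by derivations, provided that in (F1) we use an equivariant contraction. The resulting actions are locally finite. An equivariant $L_\infty$-quasi-isomorphism $R\to R'$ extends, by the identity of $\mathfrak s$, to one $\mathfrak s\ltimes R\to\mathfrak s\ltimes R'$.

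## 3. Differential forms on the radical

Let $\mathfrak g=\mathfrak s\ltimes\mathfrak r$ be finite-dimensional, with $\mathfrak s$ semisimple and $\mathfrak r$ solvable. We work on the formal group of $\mathfrak r$, with generic point $h$. Let $B=\Lambda\mathfrak r^*$ be the dg algebra of left-invariant forms. Let $\theta_0=h^{-1}dh\in B^1\otimes\mathfrak r$ be the Maurer–Cartan form.

Let $\mathcal O$ be the span of the entries of the matrices $\rho(h)$, where $\rho$ runs over the finite-dimensional representations of $\mathfrak g$. Tensor products show that $\mathcal O$ is an algebra. Duals show that it contains the entries of $\rho(h)^{-1}$. Since $d\rho(h)=\rho(h)\rho(\theta_0)$, the space
$$\Omega=\mathcal O\otimes B$$
is a dg subalgebra of the formal de Rham algebra. Let $\varepsilon:\Omega\to k$ be restriction to the identity point.

The Lie algebra $\mathfrak g$ acts on the formal group: $\mathfrak r$ by left translation and $\mathfrak s$ by conjugation. Write $\mathcal L_x$ and $\iota_x$ for the Lie derivatives and contractions. For $x\in\mathfrak s$ and $y\in\mathfrak r$,
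$$\mathcal L_x\rho(h)=-[\rho(x),\rho(h)],\qquad \mathcal L_y\rho(h)=-\rho(y)\rho(h),$$
$$\mathcal L_yB=0,\qquad \iota_y\theta_0=-\operatorname{Ad}(h)^{-1}y.\tag{1}$$
Thus $\Omega$ is a locally finite $\mathfrak g$-module, and it is stable under $\iota_y$. Both $\varepsilon$ and $\theta_0$ are $\mathfrak s$-invariant.

The next lemma is a version of Hochschild's effaceability theorem for solvable Lie algebras [H2, H3]. We prove the form we need.

**Lemma 1.** *Let $(C,\partial)$ be a complex whose homology groups are finite-dimensional $\mathfrak g$-modules. Let $D=\partial+D_1+D_2+\cdots$ make $\Omega\otimes C$ a dg $\Omega$-module, where $D_i$ raises form degree by $i$. Suppose that $D_1$ induces $d+\theta_0\cdot$ on $\Omega\otimes H(C)$. Then $\varepsilon\otimes1:(\Omega\otimes C,D)\to C$ is a quasi-isomorphism.*

*Proof.* We first show that $\varepsilon:\Omega\to k$ is a quasi-isomorphism. Put $\mathfrak n=[\mathfrak g,\mathfrak r]$. Choose a basis $(y_j)$ of $\mathfrak n$, and complete it by $x_1,\dots,x_m$ to a basis of $\mathfrak r$. Use the coordinates
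$$h=e^{t_1x_1}\cdots e^{t_mx_m}e^{y},\qquad y=\sum u_jy_j .$$
Let $\mathcal E\subset k[[t]]$ be the span of the entries of all $e^{tA}$, where $A$ is a square matrix over $k$. The map $d/dt:\mathcal E\to\mathcal E$ has kernel $k$. It is onto, since a primitive of $e^{tA}$ is a block of $\exp t\left(\begin{smallmatrix}A&1\\0&0\end{smallmatrix}\right)$.

We claim that $\mathcal O=\mathcal E^{\otimes m}\otimes k[u]$. The inclusion $\subset$ holds because $\mathfrak n$ acts nilpotently in every $\rho$.

Conversely, let $\chi_i$ be the character of $\mathfrak g$ that vanishes on $\mathfrak s+\mathfrak n$ and satisfies $\chi_i(x_j)=\delta_{ij}$. The representations $\chi_i\cdot A$ show that $\mathcal O$ contains $\mathcal E^{\otimes m}$. Now take $\rho$ faithful. The unipotent matrix
$$e^{\rho(y)}=e^{-t_m\rho(x_m)}\cdots e^{-t_1\rho(x_1)}\rho(h)$$
has entries in $\mathcal O$. So does its logarithm $\rho(y)$, which is a polynomial in it. Hence $u_j\in\mathcal O$, proving the claim.

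It follows that $dt_i,du_j\in\Omega$. Conversely, $\rho(\theta_0)=\rho(h)^{-1}d\rho(h)$ expresses the elements of $B^1$ as $\mathcal O$-linear combinations of these forms. So $\Omega$ is the tensor product of the complexes $\mathcal E\to\mathcal E\,dt_i$ and $k[u_j]\to k[u_j]\,du_j$. Its cohomology is $k$.

For a finite-dimensional module $(W,\rho)$, multiplication by $\rho(h)$ is an isomorphism
$$(\Omega\otimes W,\ d+\rho(\theta_0))\to(\Omega\otimes W,\ d)$$
compatible with $\varepsilon$. This proves the lemma for $C=W$. In general, filter by form degree. The filtration is finite, and the case just proved shows that $\varepsilon\otimes1$ is an isomorphism on the second page of the spectral sequence. ∎

## 4. A locally finite strict model

**Proposition 2.** *Let $(E,\partial)$ be a non-negatively graded dgla with a locally finite action of $\mathfrak s$ by dgla derivations. Suppose that every $H_jE$ is finite-dimensional and that $\mathfrak r=H_0E$ is solvable. Put $\mathfrak g=\mathfrak s\ltimes\mathfrak r$. Then $\mathfrak s\ltimes E$ is equivalent to a $\mathbb Z$-graded dgla $M$ with underlying graded Lie algebra*
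$$M=\mathfrak g\ltimes(\Omega\otimes\mathbb L).$$
*Here $\mathbb L$ is a graded Lie algebra in degrees $\ge1$, the $\mathfrak g$-module $\Omega\otimes\mathbb L$ is locally finite, and the differential of $M$ takes values in $\Omega\otimes\mathbb L$.*

The proof occupies this section. "Invariant" and "equivariant" refer to $\mathfrak s$. Each $H_jE$ is a module over $\mathfrak g=H_0(\mathfrak s\ltimes E)$, and we use these module structures when applying Lemma 1.

Let $K=\ker(E\to\mathfrak r)$. Then $H_0K=0$, and $H_jK=H_jE$ for $j\ge1$. Choose an equivariant quasi-isomorphism of dglas
$$\varphi:(\mathbb L,\partial)\to K,$$
where $\mathbb L$ is free on a locally finite graded $\mathfrak s$-module in degrees $\ge1$. The usual construction applies. For $q=1,2,\dots$, add generators of degree $q$ to kill the kernel on $H_{q-1}$ and to surject onto $H_qK$. Complete reducibility lets us make all choices equivariantly.

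### 4.1. Transferring the extension to $\mathbb L$

A *lift* is an invariant element $\theta\in B\otimes E$ of degree $-1$ that maps to $\theta_0\in B\otimes\mathfrak r$. An equivariant linear section $\mathfrak r\to E_0$ gives one. For a lift, put
$$D_\theta=d+\partial+\operatorname{ad}\theta,\qquad F_\theta=(d+\partial)\theta+\tfrac12[\theta,\theta].$$
Since $\theta_0$ satisfies the Maurer–Cartan equation, $F_\theta\in B^{\ge2}\otimes K$. We have $D_\theta^2=\operatorname{ad}F_\theta$ and $D_\theta F_\theta=0$.

Consider invariant quadruples $(\theta,\delta,f,\Phi)$ in which:

- $\theta$ is a lift;
- $\delta$ is a degree $-1$ derivation of the Lie algebra $B\otimes\mathbb L$, and $\delta-d-\partial$ is $B$-linear with values in $B^{\ge1}\otimes\mathbb L$;
- $f\in B\otimes\mathbb L$ has degree $-2$, so that $f\in B^{\ge3}\otimes\mathbb L$;
- $\Phi:B\otimes\mathbb L\to B\otimes K$ is a $B$-linear morphism of graded Lie algebras, congruent to $\varphi$ modulo $B^{\ge1}$.

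**Lemma 3.** *There is such a quadruple with*
$$\delta^2=\operatorname{ad}f,\qquad\delta f=0,\qquad D_\theta\Phi=\Phi\delta,\qquad \Phi f=F_\theta.\tag{2}$$

*Proof.* For any quadruple, define the errors
$$X=\delta^2-\operatorname{ad}f,\qquad x=\delta f,\qquad Y=D_\theta\Phi-\Phi\delta,\qquad y=F_\theta-\Phi f.$$
The map $X$ is a $B$-linear derivation, and $Y$ is a $B$-linear derivation along $\Phi$. Direct expansion gives
$$\delta x=Xf,\qquad D_\theta y=-Yf-\Phi x,\tag{3}$$
$$[\delta,X]=-\operatorname{ad}x,\qquad D_\theta Y+Y\delta=(\operatorname{ad}y)\Phi-\Phi X.\tag{4}$$

Start with any lift and $(\delta,f,\Phi)=(d+\partial,0,1\otimes\varphi)$. All errors then have form degree $\ge1$. Suppose that they have form degree $\ge p$, where $p\ge1$, and denote their components of form degree $p$ by bars. We modify the quadruple so that these components vanish. Since $B$ is bounded, this proves the lemma.

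By (3), $\partial\bar x=0$ and $\partial\bar y=-\varphi\bar x$. Since $\varphi$ is a quasi-isomorphism, there are invariant $e\in B^p\otimes\mathbb L$ and $\beta\in B^p\otimes K$, of degrees $-2$ and $-1$, with
$$\bar x+\partial e=0,\qquad \bar y+\partial\beta-\varphi e=0.$$
Replace $f$ by $f+e$ and $\theta$ by $\theta+\beta$. Now $\bar x=\bar y=0$, and $X,Y$ still have form degree $\ge p$.

By (4), we now have $[\partial,\bar X]=0$ and $\partial\bar Y+\bar Y\partial=-\varphi\bar X$. We claim that
$$\varphi_*:\operatorname{Der}(\mathbb L,B^p\otimes\mathbb L)^{\mathfrak s}\to\operatorname{Der}_\varphi(\mathbb L,B^p\otimes K)^{\mathfrak s}$$
is a quasi-isomorphism. Its cone is the complex of equivariant derivations into the acyclic dg $\mathbb L$-module $C=B^p\otimes\operatorname{cone}(\varphi)$. Given a closed derivation $\zeta$, construct a primitive $\gamma$ on generators $v$ by induction on degree. One must solve
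$$\partial\gamma(v)=\zeta(v)+(-1)^{|\gamma|}\gamma(\partial v).$$
The right side is already defined and is a cycle, so an equivariant contraction of $C$ solves the equation. This proves the claim.

Hence there are equivariant derivations $\xi:\mathbb L\to B^p\otimes\mathbb L$ and $\eta:\mathbb L\to B^p\otimes K$, of degrees $-1$ and $0$, with
$$\bar X+[\partial,\xi]=0,\qquad \bar Y+\partial\eta-\eta\partial-\varphi\xi=0.$$
Replace $\delta$ by $\delta+\xi$, extending $\xi$ $B$-linearly. Replace $\Phi$ by the $B$-linear Lie morphism that equals $\Phi+\eta$ on generators. This kills $\bar X$ and $\bar Y$. It leaves $\bar x=\bar y=0$, because $f$ has positive form degree. ∎

Fix such a quadruple. Extend $\delta$ by the Leibniz rule, and $\Phi$ linearly, to $\Omega\otimes\mathbb L=\Omega\otimes_B(B\otimes\mathbb L)$. The identities (2) still hold.

### 4.2. Removing the curvature

**Lemma 4.** *There is an invariant $b\in\Omega\otimes\mathbb L$ of degree $-1$ with $f+\delta b+\frac12[b,b]=0$.*

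*Proof.* Let $T_j=Z_j(\mathbb L)\oplus\mathbb L_{>j}$, where $Z_j$ denotes cycles. Then $T_1=\mathbb L$ and $[\mathbb L,T_j]\subset T_{j+1}$.

Write $\delta=\partial+d+\delta_1+\delta_2+\cdots$, where $\delta_i\in B^i\otimes\operatorname{Der}(\mathbb L)$ raises the degree in $\mathbb L$ by $i-1$. In form degree one, $\delta^2=\operatorname{ad}f$ gives $[\partial,\delta_1]=0$. Hence $\delta$ preserves $\Omega\otimes T_j$. It squares to zero on $\Omega\otimes T_j/T_{j+1}$.

The homology of $T_j/T_{j+1}$ is $H_j\mathbb L\cong H_jE$, in degree $j$. The form degree one part of $D_\theta\Phi=\Phi\delta$ shows that $d+\delta_1$ induces $d+\theta_0\cdot$ on $\Omega\otimes H_jE$. By Lemma 1, the homology of $\Omega\otimes T_j/T_{j+1}$ is concentrated in degree $j$. In particular, it vanishes in degree $-2$.

Suppose that $b$ is invariant and that $c=f+\delta b+\frac12[b,b]$ lies in $\Omega\otimes T_j$. This holds for $j=1$ and $b=0$. The Bianchi identity $\delta c+[b,c]=0$ shows that $c$ is a cycle modulo $\Omega\otimes T_{j+1}$. So there is an invariant $b'\in\Omega\otimes T_j$ of degree $-1$ with $c+\delta b'\in\Omega\otimes T_{j+1}$. Replacing $b$ by $b+b'$ moves $c$ into $\Omega\otimes T_{j+1}$.

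For $j>\dim\mathfrak r$, the space $\Omega\otimes T_j$ is zero in degree $-2$. So the process ends with $c=0$. ∎

Let $\mathfrak g$ act on $\Omega\otimes\mathbb L$, with $\mathfrak s$ acting on both factors and $\mathfrak r$ acting on $\Omega$ only. This action is locally finite. The data $\theta,\delta,f,\Phi$ are $\mathfrak s$-invariant and have coefficients in $B$, so by (1) they are invariant under all of $\mathfrak g$.

Thus $\delta$, extended by zero on $\mathfrak g$, is a derivation of $\mathfrak g\ltimes(\Omega\otimes\mathbb L)$ with square $\operatorname{ad}f$. By Lemma 4,
$$M=\big(\mathfrak g\ltimes(\Omega\otimes\mathbb L),\ \delta+\operatorname{ad}b\big)$$
is a dgla of the required form.

### 4.3. Comparison with $\mathfrak s\ltimes E$

Put $\tau=\theta+\Phi b\in\Omega\otimes E$. It is $\mathfrak s$-invariant and maps to $\theta_0$. By (2),
$$(d+\partial)\tau+\tfrac12[\tau,\tau]=\Phi\big(f+\delta b+\tfrac12[b,b]\big)=0.$$

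Let $\mathfrak c$ be the dgla with $\mathfrak c_0=\{\mathcal L_x:x\in\mathfrak g\}\cong\mathfrak g$ and $\mathfrak c_1=\{\iota_y:y\in\mathfrak r\}\cong\mathfrak r$, regarded as formal symbols. Its mixed bracket is $[\mathcal L_x,\iota_y]=\iota_{[x,y]}$, and its differential sends $\iota_y$ to $\mathcal L_y$. It acts on the dgla $\Omega\otimes E$: the subalgebra $\mathfrak s$ acts on both factors, while $\mathcal L_y,\iota_y$ for $y\in\mathfrak r$ act on $\Omega$ only.

Let $P$ be the dgla $\mathfrak c\ltimes(\Omega\otimes E)$ with $\operatorname{ad}\tau$ added to its differential. It has sub-dglas
$$P'=\mathfrak s\ltimes(\Omega\otimes E),\qquad P''=\mathfrak c_0\ltimes(\Omega\otimes K).$$
The second is closed under the differential because
$$[\tau,\mathcal L_x]=[\Phi b,\mathcal L_x]=\Phi[b,\mathcal L_x]\in\Omega\otimes K.\tag{5}$$
We claim that all four maps in
$$\mathfrak s\ltimes E\xleftarrow{\ \mathrm{id}\oplus\varepsilon\ }P'\hookrightarrow P\hookleftarrow P''\xleftarrow{\ \mathrm{id}\oplus\Phi\ }M$$
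are quasi-isomorphisms of dglas.

The first is a dgla map because $\varepsilon$ is $\mathfrak s$-equivariant and $\tau$ has positive form degree. It is a quasi-isomorphism by Lemma 1.

The quotient complex $P/P'$ is the cone of the identity of $\mathfrak r$, so it is acyclic.

The quotient complex $P/P''$ is the cone of
$$\mathfrak r\to(\Omega\otimes\mathfrak r,\ d+\operatorname{ad}\theta_0),\qquad y\mapsto\iota_y\theta_0 .$$
By (1), the composite of this map with $\varepsilon$ is $-\mathrm{id}$. By Lemma 1 the map is a quasi-isomorphism, so $P/P''$ is acyclic.

The last map is a dgla map by (2) and (5). It induces the identity on the quotient $\mathfrak g$. On the ideals $\Omega\otimes\mathbb L\to\Omega\otimes K$, its associated graded for the finite filtration by form degree is $1\otimes\varphi$. Hence it is a quasi-isomorphism.

This proves Proposition 2. ∎

## 5. Proof of Theorem A

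We identify $N_p$ with $\bigcap_{i\ge1}\ker d_i$, with differential $d_0$. It is also the quotient of the $p$-simplices by the span of the degenerate ones.

Let $\mathcal A_p$ be the algebra of polynomial forms on $\Delta^p$. For a dgla $M$, the degree zero cycles
$$\mathfrak G_p(M)=Z_0(\mathcal A_p\otimes M)$$
form a simplicial Lie algebra. The following lemma appears in [Be, Theorem 7.1] for complete dglas. We recall the proof, since we need it without completeness.

**Lemma 5.** *If $H_jM=0$ for $j<0$, there is a quasi-isomorphism of dglas $N\mathfrak G(M)\to M$.*

*Proof.* Send $z\in\mathfrak G_p$ to $(-1)^{p(p-1)/2}\int_{\Delta^p}z\in M_p$. This kills degenerate simplices, and it is a chain map by Stokes' formula.

The shuffles triangulate $\Delta^p\times\Delta^q$. By Fubini's formula, the shuffle bracket of $z\in\mathfrak G_p$ and $w\in\mathfrak G_q$ therefore has integral $(-1)^{pq}[\int z,\int w]$. So our map preserves brackets.

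The remaining assertion concerns only the complex $M$ and is compatible with direct sums. We may therefore assume that $M$ is $k\xrightarrow{\cong}k$ in degrees $q+1,q$, or that $M$ is $k$ in a degree $q\ge0$.

In the first case $\mathfrak G(M)$ is the simplicial vector space $\mathcal A^q_\bullet$ of $q$-forms. This is contractible [BG, §1], and is zero if $q<0$. In the second case it is the space $Z^q_\bullet$ of closed $q$-forms. We have $Z^0_\bullet=k$ and exact sequences
$$0\to Z^q_\bullet\to\mathcal A^q_\bullet\to Z^{q+1}_\bullet\to0.$$
Induction and Stokes' formula show that the only homotopy group of $Z^q_\bullet$ is $\pi_q$, and that integration maps it isomorphically to $k$. ∎

**Lemma 6.** *Let $\mathfrak G$ be a simplicial Lie algebra with finite-dimensional homotopy groups. Suppose that every finitely generated subalgebra of every $\mathfrak G_p$ is finite-dimensional. Then there is a levelwise finite-dimensional simplicial subalgebra $\mathfrak h\subset\mathfrak G$ whose inclusion is a weak equivalence.*

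*If moreover $\pi_j\mathfrak G=0$ for $j\ge n$, where $n\ge1$, then $\mathfrak h$ has a weakly equivalent quotient whose normalized complex vanishes in degrees $\ge n$.*

*Proof.* For a finite set $X$ of simplices, let $\langle X\rangle$ be the simplicial subalgebra it generates. Its $p$-th level is generated by the finitely many $p$-simplices $\alpha^*x$, where $x\in X$ and $\alpha$ is a simplicial operator. So each level is finite-dimensional.

Put $X_{-1}=\emptyset$. Obtain $X_q$ from $X_{q-1}$ by adding finitely many elements of $N_q\mathfrak G$, namely:

- cycles whose classes span $\pi_q\mathfrak G$;
- elements whose boundaries lie in $\langle X_{q-1}\rangle$ and span the kernel of $\pi_{q-1}\langle X_{q-1}\rangle\to\pi_{q-1}\mathfrak G$.

All faces of the new elements lie in $\langle X_{q-1}\rangle$, so the levels below $q$ do not change. Thus $\mathfrak h=\bigcup_q\langle X_q\rangle$ has $\mathfrak h_p=\langle X_p\rangle_p$, which is finite-dimensional. By construction, $\pi_*\mathfrak h\to\pi_*\mathfrak G$ is bijective.

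For the second assertion, put $I=d_0N_n\mathfrak h$. This is an ideal of $\mathfrak h_{n-1}$, since $[d_0x,y]=d_0[x,s_0y]$. Define a simplicial ideal $J$ by
$$J_p=\{x\in\mathfrak h_p:\ \alpha^*x\in I\text{ for all }\alpha:[n-1]\to[p]\}.$$
We compute $NJ$.

- For $p<n-1$ we have $J_p=0$. Indeed, take $\alpha$ surjective. Then $\alpha^*$ is injective, and a degenerate element of $N_{n-1}\mathfrak h$ is zero.
- We have $J_{n-1}=I$, because all faces of elements of $I$ vanish.
- For $p\ge n$ we have $N_p\mathfrak h\subset J_p$. Indeed, $\alpha^*$ vanishes on $N_p\mathfrak h$ unless the image of $\alpha$ contains $1,\dots,p$. In that case $p=n$ and $\alpha^*=d_0$.

So $NJ=(I\leftarrow N_n\mathfrak h\leftarrow N_{n+1}\mathfrak h\leftarrow\cdots)$, which is acyclic. The quotient $\mathfrak h/J$ is as required. ∎

*Proof of Theorem A.*

**(1)⇒(3).** By (F2), $L\simeq\mathfrak s\ltimes E$ with $E$ as in Proposition 2. Let $M$ be the dgla given by that proposition. By Lemma 5, $L\simeq N\mathfrak G(M)$.

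The projection $M\to\mathfrak g$ is a chain map, and closed functions on $\Delta^p$ are constant. Hence
$$\mathfrak G_p(M)\subset\mathfrak g\ltimes\mathfrak u_p,\qquad \mathfrak u_p=(\mathcal A_p\otimes\Omega\otimes\mathbb L)_0 .$$
Since $\mathbb L$ lies in degrees $\ge1$, every term of an element of $\mathfrak u_p$ has positive total form degree. Total form degree is at most $p+\dim\mathfrak r$. So $\mathfrak u_p$ is a nilpotent Lie algebra. It is also a locally finite $\mathfrak g$-module.

A finite subset of $\mathfrak G_p(M)$ therefore lies in $\mathfrak g+W$ for some finite-dimensional $\mathfrak g$-submodule $W\subset\mathfrak u_p$. The subalgebra generated by $W$ is $\mathfrak g$-stable, and it is finite-dimensional by nilpotence. Thus Lemma 6 applies. It gives (3), with $N_p\mathfrak h=0$ for $p\ge n$ when $L$ is a Lie $n$-algebra.

**(3)⇒(2).** Take $N\mathfrak h$.

**(2)⇒(1).** Let $M$ be such a dgla, and let $\mathfrak s$ be the quotient of $H_0M$ by its radical. By Levi's theorem, the surjection of finite-dimensional Lie algebras $M_0\to\mathfrak s$ splits. Hence $M=\mathfrak s\ltimes R$ with $R=\ker(M\to\mathfrak s)$, and $H_0R$ is the radical of $H_0M$.

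**(4)⇒(3).** Take $\operatorname{Lie}(G_\bullet)$.

**(3)⇒(4).** Let $G_p$ be the connected, simply connected Lie group of $\mathfrak h_p$. By functoriality, $G_\bullet$ is a simplicial Lie group, and it integrates $L$.

The Moore group $N_pG$ has Lie algebra $N_p\mathfrak h$. Applying the maps $g\mapsto g\,(s_{i-1}d_ig)^{-1}$ successively, for $i=p,\dots,1$, retracts $G_p$ onto $N_pG$. So $N_pG$ is connected, and it is trivial whenever $N_p\mathfrak h=0$. ∎

## 6. Proof of Theorem B

In this section and the next, algebras of cochains and their derivations are graded cohomologically.

Let $L$ be a minimal Lie $n$-algebra, and let $A$ be its Chevalley–Eilenberg algebra. It is free graded-commutative on finitely many generators of degrees $1,\dots,n$. It contains $\Lambda=\Lambda\mathfrak s^*$ as a dg subalgebra. The quotient $(S,Q_0)=A/(\mathfrak s^*)$ is the Chevalley–Eilenberg algebra of $\mathfrak r\oplus L_{\ge1}$. Put
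$$\mathcal D=\operatorname{Der}(S),\qquad\partial=[Q_0,-],\qquad\mathcal H=H(\mathcal D,\partial),\qquad\mathcal F^p=\Lambda^{\ge p}\otimes\mathcal D.$$
Each $\mathcal D^j$ is finite-dimensional, and $\mathcal D^j=0$ for $j<-n$.

A *presentation* is a section $S\to A$ of graded algebras. It identifies $A$ with $\Lambda\otimes S$, and the differential becomes
$$Q=d_{\mathfrak s}+Q_0+Q_1+\dots+Q_{n+1},\qquad Q_i\in\Lambda^i\otimes\mathcal D^{1-i}.$$
Changing the presentation amounts to conjugating $Q$ by a $\Lambda$-linear automorphism that is the identity modulo $\mathfrak s^*$. These automorphisms are exactly the $e^\xi$ with $\xi\in\mathcal F^1$ of degree zero.

The equation $Q^2=0$ shows that $Q_1$ is a linear map $\mathfrak s\to Z^0(\mathcal D)$ inducing a Lie homomorphism $\mathfrak s\to\mathcal H^0$. Conjugation by $e^\xi$ changes $Q_1$ by $-\partial\xi_1$. So this homomorphism is canonical, and it makes $\mathcal H$ an $\mathfrak s$-module.

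For $p\ge2$, call a presentation *$p$-split* if $\rho=Q_1:\mathfrak s\to Z^0(\mathcal D)$ is a Lie homomorphism and $Q_i=0$ for $2\le i<p$. In that case $Q^\flat=d_{\mathfrak s}+Q_0+Q_1$ has square zero, and
$$\mathbf d=[Q^\flat,-]=\partial+d_\rho$$
is the total differential of the cochain complex $C^*(\mathfrak s;\mathcal D)$. From $Q^2=0$ we get $\mathbf d(Q-Q^\flat)\in\mathcal F^{2p}\subset\mathcal F^{p+2}$. Hence
$$\partial Q_p=0,\qquad d_\rho Q_p+\partial Q_{p+1}=0.$$
So $Q_p$ defines a class
$$o_p\in H^p(\mathfrak s;\mathcal H^{1-p})=H^p(\mathfrak s)\otimes(\mathcal H^{1-p})^{\mathfrak s}.$$

**Step 1: a 2-split presentation exists.** By Levi's theorem, $\mathfrak s\to\mathcal H^0$ lifts to a Lie homomorphism $\rho:\mathfrak s\to Z^0(\mathcal D)$. Write $Q_1-\rho=\partial\xi_1$ and conjugate by $e^{\xi_1}$.

**Step 2: if $o_p=0$, a $(p+1)$-split presentation exists.** Choose $\xi=\xi_{p-1}+\xi_p$ of degree zero, with $\xi_i\in\Lambda^i\otimes\mathcal D$, such that
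$$\partial\xi_{p-1}=0,\qquad d_\rho\xi_{p-1}+\partial\xi_p=Q_p.$$
Since $2p-1\ge p+1$, we have $e^\xi Qe^{-\xi}\equiv Q-\mathbf d\xi\equiv Q^\flat$ modulo $\mathcal F^{p+1}$. In particular, a 3-split presentation always exists, because $H^2(\mathfrak s)=0$.

**Step 3: $o_p$ does not depend on the $p$-split presentation.** Let $Q,Q'$ come from two such presentations, with homomorphisms $\rho,\rho'$. We first reduce to the case $\rho=\rho'$.

The difference $\rho'-\rho$ takes values in the ideal $\mathfrak b=\partial\mathcal D^{-1}$ of $Z^0(\mathcal D)$. This ideal is solvable. Indeed, the action of $\mathcal D^0$ on $S^+/(S^+)^2$ has nilpotent kernel. By minimality, the linear part of $[Q_0,\eta]$ depends only on the constant part of $\eta\in\mathcal D^{-1}$, which is an element of $\mathfrak r$. Up to sign, this linear part is the action of that element through $l_2$. So the image of $\mathfrak b$ is a quotient of $\mathfrak r$.

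In $\mathfrak e=\mathfrak s\ltimes_\rho\mathfrak b$, both $\mathfrak s$ and the graph of $\rho'-\rho$ are therefore Levi subalgebras. Malcev's theorem gives $z\in[\mathfrak e,\mathfrak b]$ with $e^{\operatorname{ad}z}\rho'=\rho$. The element $z$ acts nilpotently on each finite-dimensional $\mathfrak e$-module $S^j$, so $e^z$ is an automorphism of $S$.

Write $z=\partial\eta$. The derivation $[Q',\eta]$ of $\Lambda\otimes S$ is $\Lambda$-linear, commutes with $Q'$, and is congruent to $z$ modulo $\mathcal F^1$. In particular, it is nilpotent in each degree. The automorphism $u=e^ze^{-[Q',\eta]}$ is the identity modulo $\mathfrak s^*$, and
$$uQ'u^{-1}=e^zQ'e^{-z}.$$
So $e^zQ'e^{-z}$ comes from a $p$-split presentation with homomorphism $\rho$. It gives the same class as $Q'$, because the boundary $z$ acts trivially on $\mathcal H$.

We may thus assume that $Q$ and $Q'$ have the same $Q^\flat$. Write $Q=e^{\operatorname{ad}\xi}Q'$ with $\xi\in\mathcal F^1$. Then $e^{\operatorname{ad}\xi}(Q'-Q^\flat)\equiv Q'_p$ modulo $\mathcal F^{p+1}$, and
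$$e^{\operatorname{ad}\xi}Q^\flat=Q^\flat-T(\mathbf d\xi),\qquad T=\sum_{j\ge0}\frac{(\operatorname{ad}\xi)^j}{(j+1)!}.$$
Hence $T(\mathbf d\xi)\equiv Q'_p-Q_p$ modulo $\mathcal F^{p+1}$. Since $T-\mathrm{id}$ raises the filtration, it follows that
$$\mathbf d\xi\equiv Q'_p-Q_p\pmod{\mathcal F^{p+1}}.$$
Choose an $\mathfrak s$-equivariant chain map $\pi:\mathcal D\to\mathcal H$ inducing the identity on cohomology. Applying it gives $\pi Q'_p-\pi Q_p=d_\rho(\pi\xi_{p-1})$. So the two classes agree.

An isomorphism of minimal Lie $n$-algebras identifies the corresponding $\Lambda$, $S$ and presentations. Thus $o_p$ is an invariant of $L$.

**Step 4: $L$ has a Levi decomposition if and only if $Q=Q^\flat$ for some presentation.** Suppose $L\simeq\mathfrak s\ltimes R$. By equivariant homotopy transfer we may take $R$ minimal. Then $L\cong\mathfrak s\ltimes R$ by (F1), and the evident presentation has $Q=Q^\flat$.

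Conversely, suppose $Q=Q^\flat$. Choose a graded $\mathfrak s$-stable complement $W$ to $(S^+)^2$ in $S^+$. Then $S=\operatorname{Sym}W$, and $\mathfrak s$ acts linearly on $W$ and commutes with $Q_0$. So $(\Lambda\otimes S,Q^\flat)$ is the Chevalley–Eilenberg algebra of a semidirect product $\mathfrak s\ltimes R$ with $H_0R\cong\mathfrak r$.

If all the classes vanish, Steps 1 and 2 produce an $(n+2)$-split presentation, for which $Q=Q^\flat$. If some presentation has $Q=Q^\flat$, then all the classes vanish by Step 3. Step 4 completes the proof. ∎

## 7. Consequences and examples

*Proof of Corollary C.* By homotopy transfer we may assume that $V$ has zero differential, so that $\mathfrak a\ltimes V$ is minimal. Then $S=\Lambda\mathfrak q^*\otimes\operatorname{Sym}(V^*[-1])$.

Give $A$ and $S$ a weight grading by polynomial degree in $V^*$. The differential has weight zero. Steps 1 and 2 can be carried out in the weight zero part $\mathcal D_{(0)}$, which is a direct summand of $\mathcal D$ as a dg $\mathcal D_{(0)}$-module. Hence each $o_p$ has weight zero.

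A derivation of weight zero and degree $\le-2$ kills $\mathfrak q^*$. In degrees $\le-2$, the complex $\mathcal D_{(0)}$ therefore coincides with its subcomplex of $\Lambda\mathfrak q^*$-linear derivations. That subcomplex is $C^*(\mathfrak q;\operatorname{End}V)$, which lies in degrees $\ge1-n$. This proves the first assertion.

For $n=3$ we have $H^{-2}(\mathfrak q;\operatorname{End}V)=\operatorname{Hom}_{\mathfrak q}(V_0,V_2)$. Its $\mathfrak s$-invariants are $\operatorname{Hom}_{\mathfrak a}(V_0,V_2)$.

Finally, take ordinary $\mathfrak a$-modules $V_0,V_1,V_2$, 3-cocycles $\omega_i$ on $\mathfrak s$, and maps $T_i\in\operatorname{Hom}_{\mathfrak a}(V_0,V_2)$. The pullback of $\sum\omega_i\otimes T_i$ to $\mathfrak a$ is a cocycle of square zero. So it is the only higher component of a representation up to homotopy. The presentation given by a Levi subalgebra of $\mathfrak a$ is 3-split, and $Q_3=\pm\sum\omega_i\otimes T_i$. Thus every class occurs. ∎

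**Example.** Let $L=\mathfrak{sl}_2\oplus kv\oplus kw$, with $|v|=0$ and $|w|=2$. Let the only nonzero brackets be that of $\mathfrak{sl}_2$ and
$$l_4(x,y,z,v)=\kappa(x,[y,z])\,w,\qquad x,y,z\in\mathfrak{sl}_2,$$
where $\kappa$ is the Killing form. This five-dimensional Lie 3-algebra is the semidirect product of $\mathfrak{sl}_2$ with a 3-term representation up to homotopy, and $o_3(L)\ne0$. So it has no degreewise finite-dimensional strict model. For $k=\mathbb R$, no levelwise finite-dimensional simplicial Lie group integrates it.

Nevertheless, $L\to\mathfrak{sl}_2$ has a strict section, and the cocycle $l_4$ restricts to zero on $\mathfrak{sl}_2$. Hence neither the Sheng–Zhu theorem nor Hochschild's criterion extends verbatim to $n=3$. The correct extension of the latter is as follows.

**Corollary D.** *Let $n\ge2$. Let $L$ be the minimal Lie $n$-algebra consisting of a Lie algebra $\mathfrak g$ in degree $0$ and a module $W$ in degree $n-1$, with $l_{n+1}=c\in Z^{n+1}(\mathfrak g;W)$. Let $\mathfrak s\subset\mathfrak g$ be a Levi subalgebra. Then $L$ satisfies the conditions of Theorem A if and only if $[c]$ lies in the image of the relative cohomology $H^{n+1}(\mathfrak g,\mathfrak s;W)$.*

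*Proof.* Such algebras are classified by the triple $(\mathfrak g,W,[c])$ up to isomorphism [BC]. If $c$ is a relative cocycle, then $L$ is itself of the form $\mathfrak s\ltimes R$.

Conversely, a Levi decomposition with $R$ minimal represents $[c]$ by a cocycle relative to some Levi subalgebra. By Malcev's theorem we may move that subalgebra to $\mathfrak s$, since inner automorphisms act trivially on $H^*(\mathfrak g;W)$. ∎

For $n=2$, the Hochschild–Serre decomposition [HS] reads
$$H^3(\mathfrak g;W)=H^3(\mathfrak g,\mathfrak s;W)\oplus\big(H^3(\mathfrak s)\otimes W^{\mathfrak g}\big).$$
Restriction to $\mathfrak s$ kills the first summand and is injective on the second. So in this case Corollary D is Hochschild's criterion.
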